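\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A super-logarithmic saving in the bounds for the Frobenius traces of products of non-CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


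\begin{abstract}
Let $g\geq 3$ and let $A/\Q$ be isogenous over $\Q$ to a product of $g$ elliptic curves over $\Q$ without complex multiplication, no two of which are geometrically isogenous. Write $\pi_A(x,t)$ for the number of good primes $p\leq x$ at which the Frobenius trace $a_{1,p}(A)$ is $t$. Under the Generalized Riemann Hypothesis for Dedekind zeta functions, we show that
$\pi_A(x,t)\ll_A x^{1-1/\kappa}\exp(-c\log x/\log\log x)$, uniformly in $t$, where $\kappa=3g+1$ if $t=0$, $\kappa=3g+2$ if $t\neq 0$, and $c>0$ is explicit and of order $1/g$. This improves the bounds of A.C. Cojocaru and T. Wang, under the same hypothesis, by more than any power of $\log x$. Under that hypothesis we also show that, for some explicit $c'>0$, almost all primes satisfy $|a_{1,p}(A)|>p^{1/(3g+1)}\exp(c'\log p/\log\log p)$. The saving comes from parallel tangent spaces of the trace hypersurface in a maximal torus.
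\end{abstract}

\maketitle

\section{Introduction}

How often does the Frobenius trace of a fixed abelian variety take a fixed value? For elliptic curves, a conjectural answer was given by S. Lang and H. Trotter \cite{LaTr76}. This article concerns upper bounds for the corresponding counting function of a product of elliptic curves.

Throughout, $E_1,\ldots,E_g$ are elliptic curves over $\Q$, without complex multiplication and pairwise non-isogenous over $\overline{\Q}$, and $A/\Q$ is an abelian variety that is $\Q$-isogenous to $E_1\times\cdots\times E_g$. Let $N_A$ be its conductor. For a prime $p\nmid N_A$, put $a_p(E_i):=p+1-|E_i(\F_p)|$. The coefficient of $X^{2g-1}$ in the Frobenius polynomial of $A$ at $p$ is
$$
a_{1,p}(A)=-\bigl(a_p(E_1)+\cdots+a_p(E_g)\bigr).
$$
For $t\in\Z$, we set
$$
\pi_A(x,t):=\#\{p\leq x:\ p\nmid N_A,\ a_{1,p}(A)=t\}.
$$
One expects that $\pi_A(x,t)\ll_{A,t} x^{1/2}/\log x$; see \cite{LaTr76} for $g=1$ and \cite{ChJoSe22} for $g=2$.

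Assume the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH). For $g=1$, the first power saving is due to J-P. Serre \cite{Se81}, and was sharpened by M.R. Murty, V.K. Murty and N. Saradha \cite{MuMuSa88} and by D. Zywina \cite{Zy15}. For $g=2$, a power saving was obtained by H. Chen, N. Jones and V. Serban \cite{ChJoSe22}. For arbitrary $g$, A.C. Cojocaru and T. Wang \cite[Theorem 1]{CoWa22a} proved that
\begin{equation}\label{CW}
\pi_A(x,t)\ll_A \frac{x^{1-\frac1\kappa}}{(\log x)^{1-\frac2\kappa}},
\qquad\text{where}\quad
\kappa=\begin{cases}3g+1&\text{if } t=0,\\ 3g+2&\text{if } t\neq0.\end{cases}
\end{equation}
Their method has since been applied to generic abelian varieties \cite{CoWa22b} and to pairs of curves with a common Frobenius field \cite{CoHiWa24}. For $g\geq3$, we know of no published improvement of (\ref{CW}) under GRH. Adding Artin's Holomorphy Conjecture and applying the Chebotarev estimate of \cite{MuMuSa88} directly leads to the same powers of $x$. A different route assumes analytic continuation and the Riemann Hypothesis for all the $L$-functions attached to the Sato--Tate group of $A$. Under these hypotheses, which we do not make, M.A. Amri \cite{Am26} proves a Sato--Tate theorem whose error term has exponent $1-\frac{1}{3g+1}$.

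We improve (\ref{CW}) for every $g\geq3$ and every $t$, assuming only GRH. Define
\begin{equation}\label{def-D}
D_0:=2^{g-1}-2b,\qquad D_1:=2^{g-1}-b,\qquad\text{where}\quad
b:=\begin{cases}0&\text{if $g$ is odd,}\\ \frac12\binom{g}{g/2}&\text{if $g$ is even.}\end{cases}
\end{equation}
Since $\binom{g}{g/2}\leq\frac38\, 2^g$ for even $g\geq4$, we have $D_1\geq D_0\geq\max(2,2^{g-3})$ for all $g\geq 3$.

\begin{theorem}\label{thm1}
Let $g\geq3$ and let $A/\Q$ be as above. Assume GRH. Then, for any $\varepsilon>0$, any $t\in\Z$ and any $x\geq16$,
$$
\pi_A(x,t)\ll_{A,\varepsilon}
\begin{cases}
\displaystyle x^{1-\frac{1}{3g+1}}\exp\left(-\left(\frac{\log D_0}{4(3g+1)^2}-\varepsilon\right)\frac{\log x}{\log\log x}\right)&\text{if } t=0,\\[4mm]
\displaystyle x^{1-\frac{1}{3g+2}}\exp\left(-\left(\frac{\log D_1}{4(3g+2)^2}-\varepsilon\right)\frac{\log x}{\log\log x}\right)&\text{if } t\neq0.
\end{cases}
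$$
\end{theorem}

In particular, the power of $\log x$ in the denominator of (\ref{CW}) may be replaced by an arbitrarily large one. Both constants in Theorem \ref{thm1} are asymptotic to $(\log 2)/(36g)$ as $g\to\infty$. We stress that the power of $x$ is the same as in (\ref{CW}), so the conjectured bound remains far away.

Cojocaru and Wang also showed, under GRH, that $|a_{1,p}(A)|>p^{\frac1{3g+1}-\varepsilon}$ for almost all $p$. Our method turns the loss $p^{-\varepsilon}$ into a gain.

\begin{theorem}\label{thm2}
Keep the hypotheses of Theorem \ref{thm1}, and let $0<c<\frac{\log D_1}{4(3g+1)^2}$. Then, as $x\to\infty$,
$$
\#\left\{p\leq x:\ p\nmid N_A,\ |a_{1,p}(A)|>p^{\frac1{3g+1}}\exp\left(\frac{c\log p}{\log\log p}\right)\right\}\sim\pi(x).
$$
\end{theorem}

For example, for three curves Theorem \ref{thm1} gives
$$
\#\{p\leq x:\ p\nmid N_A,\ a_p(E_1)+a_p(E_2)+a_p(E_3)=t\}\ll_A
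\begin{cases}
x^{\frac9{10}-\frac{1}{290\log\log x}}&\text{if } t=0,\\[1mm]
x^{\frac{10}{11}-\frac{1}{350\log\log x}}&\text{if } t\neq0.
\end{cases}
$$

Proofs of GRH have recently been announced; see B. Liu \cite[Theorem 1.1]{Li26}, which builds on work of OpenAI and describes the history. We have not verified these proofs and keep GRH as a hypothesis. If they are correct, then (\ref{CW}) and both of our theorems are unconditional.

\medskip

We borrow two devices from \cite{MuMuSa88} and \cite{CoWa22a}. The first is to choose auxiliary primes $\ell$ that split in the Frobenius fields at $p$. The second is to pass to the fixed field of a Borel subgroup, over which the condition $a_{1,p}(A)=t$ defines a hypersurface in an abelian Galois group, namely a torus. We measure the Chebotarev error term by the Littlewood norm, as in J. Bella\"{\i}che's work \cite{Be16}.

The new ingredient is the following. Modulo $\ell^2$, the hypersurface is a union of cosets of subgroups, one coset for each tangent space modulo $\ell$. Each coset contributes one unit to the Littlewood norm, and adding these contributions recovers the powers of $x$ in (\ref{CW}). However, $D$ parallel cosets together contribute at most $\sqrt D$. Over $\overline{\F}_\ell$, a general tangent direction occurs at $D=D_0$ or $D_1$ points, of which on average only one is rational. We therefore require $\ell$ to split in a larger field attached to $p$, so that all $D$ points are rational. Such primes $\ell$ are rarer, but the relevant part of the hypersurface shrinks in the same proportion. The net gain is $\sqrt D$ for each auxiliary prime, and we use $\asymp\log x/\log\log x$ of them at once.

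\bigskip

{\bf General notation.}

\medskip
$\bullet$ The letters $p$ and $\ell$ stand for rational primes, $\pi(x)$ counts the primes up to $x$, $\li$ is the logarithmic integral, and $\omega(n)$ is the number of distinct prime factors of $n$.

\medskip
$\bullet$ From now on $g\geq3$. Implied constants may depend on $g$; other dependencies are indicated. We abbreviate $\Lambda:=\log x/\log\log x$.

\medskip
$\bullet$ The discriminant of a number field $F$ is $d_F$. The indicator function of a set $\cC$ is $\one_{\cC}$.

\medskip
$\bullet$ For a finite abelian group $\cT$ and a function $f:\cT\to\CC$, we write $f=\sum_\theta\hat f(\theta)\theta$, the sum being over the characters of $\cT$. The Littlewood norm of $f$ is $\|f\|:=\sum_\theta|\hat f(\theta)|$. On a direct product of groups, $\|f_1\otimes f_2\|=\|f_1\|\,\|f_2\|$.

\section{Effective forms of the Chebotarev Density Theorem}

Let $L/\Q$ be a finite Galois extension, unramified outside the primes dividing a nonzero integer $R$. By \cite[Proposition 5]{Se81},
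\begin{equation}\label{hensel}
\frac{\log|d_L|}{[L:\Q]}\leq\log|R|+\log[L:\Q].
\end{equation}
The following is a special case of the theorem of Lagarias and Odlyzko \cite{LaOd77}, in the form \cite[Th\'eor\`eme 4]{Se81}.

\begin{theorem}\label{split}
Assume GRH. For $y\geq2$, the number of primes $\ell\leq y$ that split completely in $L$ is
$$
\frac{\li y}{[L:\Q]}+O\left(y^{\frac12}\left(\frac{\log|d_L|}{[L:\Q]}+\log y\right)\right).
$$
\end{theorem}

Next, let $L/F$ be an abelian extension of number fields with group $\cT$. For $\cC\subseteq\cT$, let $\pi_{\cC}(x,L/F)$ count the primes of $F$ of norm at most $x$ that are unramified in $L$ and have Frobenius element in $\cC$. Put
$$
M(L/F):=2[L:F]\,|d_F|^{\frac1{[F:\Q]}}\prod p,
$$
the product being over the primes $p$ below a prime of $F$ that ramifies in $L$. The next estimate is standard; compare \cite[Th\'eor\`eme 1]{Be16}.

\begin{proposition}\label{abelian}
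Assume GRH. For $x\geq2$,
$$
\pi_{\cC}(x,L/F)\ll\frac{|\cC|}{|\cT|}\,x+\|\one_{\cC}\|\,[F:\Q]\,x^{\frac12}(\log x)\log\bigl(M(L/F)\,x\bigr).
$$
\end{proposition}

\begin{proof}
For a character $\theta$ of $\cT$ and a prime $\mathfrak p$ of $F$, let $\theta(\mathfrak p^e)$ be the average of $\theta$ over the $e$-th power of the Frobenius coset of the inertia group at $\mathfrak p$. The $L$-function of $\theta$ is a Hecke $L$-function, and it satisfies the Riemann Hypothesis because $\zeta_L$ does. By \cite[Theorem 5.15]{IwKo04},
$$
\sum_{N\mathfrak p^e\leq x}\theta(\mathfrak p^e)\log N\mathfrak p=\one_{\theta=1}\,x+O\left(x^{\frac12}(\log x)\log\bigl(x^{[F:\Q]}|d_F|\,N\mathfrak f_\theta\bigr)\right),
$$
where $\mathfrak f_\theta$ is the conductor of $\theta$. By \cite[Proposition 2.5]{MuMuSa88}, $\log N\mathfrak f_\theta\ll[F:\Q]\log M(L/F)$. Multiply by $\hat\one_{\cC}(\theta)$ and sum over $\theta$. On the left, every prime power now has a non-negative weight, and each prime counted by $\pi_{\cC}(x,L/F)$ has weight at least $\log2$.
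\end{proof}

All our bounds for Littlewood norms on tori come from the next lemma.

\begin{lemma}\label{cosets}
Let $H$ be a subgroup of a finite abelian group $\cT$ and let $\psi$ be a character of $H$. Suppose that $f:\cT\to\CC$ satisfies $|f|\leq1$, is supported on at most $D$ cosets of $H$, and obeys $f(ch)=f(c)\psi(h)$ for $c\in\cT$, $h\in H$. Then $\|f\|\leq\sqrt D$.
\end{lemma}

\begin{proof}
We have $\hat f(\theta)=0$ unless $\theta$ is one of the $[\cT:H]$ characters extending $\psi$. By Parseval's identity, $\sum_\theta|\hat f(\theta)|^2\leq D/[\cT:H]$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{An application: choosing many auxiliary primes}

The following lemma is a version, for many primes at once, of \cite[Lemma 4.4]{MuMuSa88} and of the lemma in \cite[Section 3]{CoWa22a}. Since the proportion it provides is raised to a large power, we keep track of its value.

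\begin{lemma}\label{many}
Assume GRH. Fix a finite Galois extension $k/\Q$ and real numbers $h,C>0$ and $0<\eta<\frac12$. Let $x$ be sufficiently large in terms of these data, let $y\geq(\log x)^{2+\eta}$, and let $r$ be an integer with $1\leq r\leq\log x$. Let $\cS$ be a finite set of primes. For each $p\in\cS$, suppose given a Galois extension $L_p/\Q$ and a nonzero integer $R_p$ such that
$$
k\subseteq L_p,\qquad [L_p:k]\leq h,\qquad |R_p|\leq x^C,
$$
and such that $L_p$ is unramified outside $R_p$. Then there is a product $m$ of $r$ distinct primes of $(y,(1+\eta)y]$ for which
$$
\#\{p\in\cS:\ \gcd(m,R_p)=1,\ \text{every $\ell\mid m$ splits completely in } L_p\}\geq\left(\frac{1-\eta}{h}\right)^r|\cS|.
$$
\end{lemma}

\begin{proof}
Let $\cL$ be the set of primes of $(y,(1+\eta)y]$ that split completely in $k$. Let $\cL_p\subseteq\cL$ consist of those that split completely in $L_p$ and do not divide $R_p$. Put $I:=\li((1+\eta)y)-\li y$, so that $I\gg_\eta y/\log y$. As $\log x\leq y^{1/(2+\eta)}$, we have $y^{1/2}\log(xy)=o(I)$. The integer $R_p$ has $O_C(\log x)$ prime factors. Hence (\ref{hensel}) and Theorem \ref{split} give
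$$
|\cL|=(1+o(1))\frac{I}{[k:\Q]},\qquad |\cL_p|=(1+o(1))\frac{I}{[L_p:\Q]}
$$
as $x\to\infty$, uniformly in $p$ and $y$. Since $r=o(I)$, it follows that $|\cL_p|-r\geq(1-\eta)|\cL|/h$ for large $x$. A uniformly chosen $r$-element subset of $\cL$ is thus contained in $\cL_p$ with probability
$$
\prod_{i=0}^{r-1}\frac{|\cL_p|-i}{|\cL|-i}\geq\left(\frac{1-\eta}{h}\right)^r.
$$
Sum over $p\in\cS$ and choose a subset that does at least as well as the average.
\end{proof}

\section{Subgroups of $\GL_2(\Z/n\Z)^g$ and the trace hypersurfaces}

For $n\geq1$, set
$$
G(n):=\{(M_1,\ldots,M_g)\in\GL_2(\Z/n\Z)^g:\ \det M_1=\cdots=\det M_g\}.
$$
Let $B(n)$ and $U(n)$ be its subgroups of upper triangular and of upper triangular unipotent tuples. Let $T$ be the split torus of rank $g+1$ over $\Z$ with
$$
T(R):=\{(\lambda_i,\mu_i)_{1\leq i\leq g}\in(R^\times)^{2g}:\ \lambda_1\mu_1=\cdots=\lambda_g\mu_g\}
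$$
for any commutative ring $R$, and write $T(n):=T(\Z/n\Z)$. Taking diagonal entries identifies $B(n)/U(n)$ with $T(n)$. As $G(n)\supseteq\SL_2(\Z/n\Z)^g$, the group $G(n)$ acts transitively on $\PP^1(\Z/n\Z)^g$, with $B(n)$ as a stabilizer. Hence
\begin{equation}\label{index}
[G(n):B(n)]=n^g\prod_{\ell\mid n}\left(1+\frac1\ell\right)^g.
\end{equation}

For $c=(\lambda_i,\mu_i)_i\in T(R)$, put
$$
\tr c:=\sum_{i=1}^g(\lambda_i+\mu_i),\qquad \gamma(c):=(\lambda_1-\mu_1,\ldots,\lambda_g-\mu_g).
$$
The torus contains the scalars, and both $\tr$ and $\gamma$ commute with multiplication by scalars. For $j\in\{0,1\}$, let $V_j\subset T$ be the hypersurface $\tr c=j$. Formula (\ref{taylor}) below shows that $\gamma$ records the tangent direction of $V_j$; it is essentially the logarithmic Gauss map of \cite{Ka91}.

\begin{lemma}\label{degree}
For $j\in\{0,1\}$, the variety $V_{j,\Q}$ is integral of dimension $g$, and $\gamma:V_{j,\Q}\to\Aff^g_\Q$ is dominant of degree $D_j$.
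\end{lemma}

\begin{proof}
In the coordinates $\lambda_1,\ldots,\lambda_g$ and $u=\lambda_i\mu_i$, the equation of $V_j$ is
$$
\Bigl(\sum_i\lambda_i-j\Bigr)+u\sum_i\lambda_i^{-1}=0.
$$
It is linear in $u$, so it is irreducible provided that the irreducible polynomial $\sum_i\lambda_i-j$ does not divide $\sum_i\lambda_i^{-1}$ in the ring of Laurent polynomials. To see that it does not, evaluate at $(1/g,\ldots,1/g)$ if $j=1$, and at $(1,\ldots,1,1-g)$ if $j=0$. The latter case uses $g\geq3$.

Let $\xi_1,\ldots,\xi_g\in\CC$ be algebraically independent over $\Q$. In terms of $s_i=\lambda_i+\mu_i$ and $w=4u$, the fiber of $\gamma:T\to\Aff^g$ over $\xi$ is the part $w\neq0$ of the affine curve
\begin{equation}\label{curve}
X:\qquad s_i^2=\xi_i^2+w\qquad(1\leq i\leq g).
\end{equation}
This curve is smooth, since at most one $s_i$ vanishes at any point. By Kummer theory it is irreducible, of degree $2^g$ over the $w$-line. On its smooth completion, the points above $w=\infty$ are given by the expansions
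$$
w=z^2,\qquad s_i=\epsilon_i\left(z+\frac{\xi_i^2}{2z}+O(z^{-3})\right),\qquad\epsilon\in\{\pm1\}^g,
$$
where $\epsilon$ and $-\epsilon$ give the same point. So there are $2^{g-1}$ such points, each with uniformizer $1/z$. At these points, the function $\sigma:=s_1+\cdots+s_g$ has the expansion
$$
\sigma=z\sum_i\epsilon_i+\frac1{2z}\sum_i\epsilon_i\xi_i^2+O(z^{-3}).
$$
It has a simple zero at each of the $b$ points with $\sum_i\epsilon_i=0$, and a simple pole at each of the others. Thus $\sigma$ has degree $2^{g-1}-b=D_1$.

It follows that $\sigma$ has $D_1-b=D_0>0$ zeros on $X$, counted with multiplicity. None of them has $w=0$, because $\sum_i\pm\xi_i\neq0$. This proves the claim for $j=0$.

For all but finitely many $\tau\in\CC$, the equation $\sigma=\tau$ has $D_1$ distinct solutions on $X$ with $w\neq0$. So $(\gamma,\tr):T\to\Aff^{g+1}$ has degree $D_1$. Over the locus where the last coordinate is nonzero, scaling identifies this map with the product of $\gamma|_{V_1}$ and the identity of $\mathbb G_m$. This proves the claim for $j=1$.
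\end{proof}

By Lemma \ref{degree}, the generic fiber of $\gamma:V_j\to\Aff^g_\Z$ is the spectrum of a field extension of degree $D_j$ in characteristic zero. Hence there is a nonzero polynomial $\Delta_j$ with integer coefficients such that $\gamma:V_j\to\Aff^g_\Z$ restricts to a connected finite \'etale cover of degree $D_j$ of
$$
\Omega_j:=\Spec\Z\bigl[\xi_1,\ldots,\xi_g,\ \Delta_j(\xi_1^2,\ldots,\xi_g^2)^{-1}\bigr].
$$
(To obtain a polynomial in the $\xi_i^2$, take a product over all sign changes.) Let $Y_j\to\Omega_j$ be the Galois closure of this cover. Its group $\Gamma_j$ is a transitive permutation group of degree $D_j$. We use two standard properties, valid for any field $F$ and any $\xi\in\Omega_j(F)$.
\begin{enumerate}
\item[(a)] The absolute Galois group of $F$ permutes the $D_j$ geometric points of $V_j$ above $\xi$ through a subgroup of $\Gamma_j$.
\item[(b)] If all these points are defined over $F$, then $Y_j(F)$ has $|\Gamma_j|$ points above $\xi$.
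\end{enumerate}

Let $k_j$ be the algebraic closure of $\Q$ in the function field of $Y_j$. The group $\Gamma_j$ acts on $k_j$ with fixed field $\Q$, so $k_j/\Q$ is Galois. As $Y_{j,\Q}$ is normal, the elements of $k_j$ are regular functions on it. Therefore
\begin{equation}\label{constants}
k_j\subseteq F\quad\text{for every number field $F$ with } Y_j(F)\neq\emptyset.
\end{equation}
We put
$$
\delta_j:=\frac{[k_j:\Q]}{|\Gamma_j|}.
$$
All these objects depend only on $g$ and $j$. The value of $\delta_j$ will cancel from our estimates, so we need not determine $\Gamma_j$.

\section{Subsets of the torus modulo squares}

Let $\ell$ be an odd prime, and write $\bar c\in T(\ell)$ for the reduction of $c\in T(\ell^2)$. Define
$$
\cF_j(\ell):=\{\xi\in\F_\ell^g\setminus\{0\}:\ \xi\text{ has exactly $D_j$ preimages under $\gamma$ in }V_j(\F_\ell)\}.
$$
Interchanging $\lambda_i$ and $\mu_i$ shows that $\cF_j(\ell)$ is stable under changing the sign of any coordinate. The set $\cF_0(\ell)$ is also stable under multiplication by $\F_\ell^\times$.

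\begin{lemma}\label{full}
We have $|\cF_j(\ell)|\leq\delta_j\ell^g+O(\ell^{g-\frac12})$.
\end{lemma}

\begin{proof}
We may take $\ell$ large. Only $O(\ell^{g-1})$ points of $\F_\ell^g$ lie outside $\Omega_j(\F_\ell)$. By (b), at most $|Y_j(\F_\ell)|/|\Gamma_j|$ points of $\cF_j(\ell)$ lie in $\Omega_j(\F_\ell)$. Now $Y_j$ has $[k_j:\Q]$ irreducible components over $\overline{\Q}$, all of dimension $g$, and the same holds over $\overline{\F}_\ell$ for large $\ell$. The Lang--Weil estimate \cite{LaWe54} gives $|Y_j(\F_\ell)|\leq[k_j:\Q]\ell^g+O(\ell^{g-\frac12})$.
\end{proof}

To an integer $\tau$ we attach its \emph{type} $j$ and its \emph{scale} $\nu$:
$$
(j,\nu):=(0,1)\quad\text{if }\tau=0,\qquad (j,\nu):=(1,\tau)\quad\text{if }\tau\neq0.
$$
Thus $\tau=j\nu$. For $\ell\nmid2\nu$, set
$$
\cC(\ell,\tau):=\{c\in T(\ell^2):\ \tr c\equiv\tau\ (\mathrm{mod}\ \ell^2),\ \nu^{-1}\gamma(\bar c)\in\cF_j(\ell)\}.
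$$
For odd squarefree $m>1$, identify $T(m^2)$ with $\prod_{\ell\mid m}T(\ell^2)$ and set
$$
\cC(m,\tau):=\prod_{\ell\mid m}\cC(\ell,\tau)\quad\text{if }\gcd(m,\nu)=1,\qquad
\cC(m,\leq z):=\bigcup_{\substack{0<|\tau|\leq z\\ \gcd(\tau,m)=1}}\cC(m,\tau).
$$

\begin{lemma}\label{local}
Let $\tau$ have type $j$ and scale $\nu$, let $\ell\nmid2\nu$, let $m>1$ be odd and squarefree, and let $z\geq1$.
\begin{enumerate}
\item[(i)] $\displaystyle\frac{|\cC(\ell,\tau)|}{|T(\ell^2)|}\leq\frac{\delta_jD_j}{\ell^2}\bigl(1+O(\ell^{-\frac12})\bigr)$.
\item[(ii)] $\|\one_{\cC(\ell,\tau)}\|\leq\delta_j\sqrt{D_j}\ \ell^{g-1+j}\bigl(1+O(\ell^{-\frac12})\bigr)$.
\item[(iii)] $\displaystyle\|\one_{\cC(m,\leq z)}\|\ll(\log m)\prod_{\ell\mid m}\Bigl(\delta_1\sqrt{D_1}\ \ell^{g+1}\bigl(1+O(\ell^{-\frac12})\bigr)\Bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $N$ of the surjection $T(\ell^2)\to T(\ell)$ consists of the elements
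$$
h(v):=\bigl(1+\ell(v_0+v_i),\ 1+\ell(v_0-v_i)\bigr)_{1\leq i\leq g},\qquad v=(v_0,\ldots,v_g)\in\F_\ell^{g+1},
$$
and $v\mapsto h(v)$ is an isomorphism. For $c\in T(\ell^2)$,
\begin{equation}\label{taylor}
\tr(c\,h(v))=\tr c+\ell\Bigl(v_0\tr\bar c+\sum_{i=1}^gv_i\gamma(\bar c)_i\Bigr).
\end{equation}

(i) For $\xi\in\cF_j(\ell)$, let $\cC_\xi$ be the set of $c\in\cC(\ell,\tau)$ with $\gamma(\bar c)=\nu\xi$, and let
$$
H_\xi:=\Bigl\{h(v):\ jv_0+\sum_{i=1}^g\xi_iv_i=0\Bigr\}.
$$
Since $\xi\neq0$, this subgroup has order $\ell^g$. Exactly $D_j$ elements $\bar c\in T(\ell)$ satisfy $\tr\bar c=\tau$ and $\gamma(\bar c)=\nu\xi$. By (\ref{taylor}), the lifts of trace $\tau$ of any one of them form a single coset of $H_\xi$. Hence $\cC_\xi$ is a union of $D_j$ cosets of \emph{the same} subgroup $H_\xi$. In particular, $|\cC(\ell,\tau)|=D_j\ell^g|\cF_j(\ell)|$. Now use Lemma \ref{full} and $|T(\ell^2)|=(\ell^2-\ell)^{g+1}$.

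(ii) Lemma \ref{cosets} gives $\|\one_{\cC_\xi}\|\leq\sqrt{D_j}$. If $j=1$, sum over $\xi$ and apply Lemma \ref{full}. If $j=0$, let $Z\subset T(\ell^2)$ be the group of scalars. Then
$$
\bigcup_{a\in\F_\ell^\times}\cC_{a\xi}=Z\,\cC_\xi
$$
is a union of at most $D_0$ cosets of $ZH_\xi$, so its indicator has norm at most $\sqrt{D_0}$. The set $\cC(\ell,0)$ is a disjoint union of $|\cF_0(\ell)|/(\ell-1)$ such sets, and we again apply Lemma \ref{full}.

(iii) Let $W_\ell$ be the set of $c\in T(\ell^2)$ with $\tr\bar c\neq0$ and $\gamma(\bar c)/\tr\bar c\in\cF_1(\ell)$. Let $\Phi$ be the indicator of the image of $[-z,z]\cap\Z$ in $\Z/m^2\Z$. Then
$$
\one_{\cC(m,\leq z)}(c)=\Phi(\tr c)\prod_{\ell\mid m}\one_{W_\ell}(c).
$$
Summing a geometric series gives the usual bound $\|\Phi\|\ll\log m$ on the additive group $\Z/m^2\Z$. Expand $\Phi$ in additive characters and factor each of them by the Chinese Remainder Theorem. By Lemma \ref{full}, it suffices to prove that
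\begin{equation}\label{twisted}
\|\one_{W_\ell}\cdot(\chi\circ\tr)\|\leq(\ell-1)\,|\cF_1(\ell)|\sqrt{D_1}
\end{equation}
for every additive character $\chi$ of $\Z/\ell^2\Z$. Partition $W_\ell$ according to the value of $(\tr\bar c,\gamma(\bar c))$. There are $(\ell-1)|\cF_1(\ell)|$ parts, each a union of $D_1$ cosets of $N$. By (\ref{taylor}), on each part $\chi\circ\tr$ transforms under $N$ by a single character. So (\ref{twisted}) follows from Lemma \ref{cosets}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Setting and basic properties}

We assume GRH throughout this section. Frobenius traces and primes of bad reduction are isogeny invariants, so we may take $A=E_1\times\cdots\times E_g$. By the open image theorem for products of elliptic curves (\cite[Th\'eor\`eme 6]{Se72}, \cite[Theorem 1.1]{Lo16}), there is an integer $m_A\geq1$ such that
$$
\Gal(\Q(A[n])/\Q)\simeq G(n)\qquad\text{whenever }\gcd(n,m_A)=1.
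$$
We take $m_A$ divisible by $2N_A$. A prime $p\nmid nN_A$ is unramified in $\Q(A[n])$, and the $i$-th component of its Frobenius element has characteristic polynomial $X^2-a_p(E_i)X+p$.

For $p\nmid N_A$, put
$$
\tau_p:=-a_{1,p}(A),\qquad d_i(p):=a_p(E_i)^2-4p<0,\qquad K_p:=\Q\bigl(\sqrt{d_1(p)},\ldots,\sqrt{d_g(p)}\bigr).
$$
By the type and the scale of $p$ we mean those of $\tau_p$. For $n$ coprime to $p$, put
$$
\cR_p(n):=\{(\lambda_i,\mu_i)_i\in T(n):\ \lambda_i+\mu_i=a_p(E_i)\text{ and }\lambda_i\mu_i=p\text{ for all }i\}.
$$
Every $c\in\cR_p(n)$ satisfies $\tr c=\tau_p$ and $\gamma(c)_i^2=d_i(p)$ in $\Z/n\Z$.

\begin{proposition}\label{borel}
Let $1<n\leq x$ be coprime to $m_A$ and let $\cC\subseteq T(n)$. Let $\cS$ be a set of primes $p\leq x$, $p\nmid nN_A$, such that $\cR_p(n)\subseteq\cC$ and every $d_i(p)$ is a nonzero square modulo every $\ell\mid n$. Then
$$
2^{g\omega(n)}|\cS|\ll_A\frac{|\cC|}{|T(n)|}\,x+\|\one_{\cC}\|\,[G(n):B(n)]\,x^{\frac12}(\log x)^2.
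$$
\end{proposition}

\begin{proof}
Let $F\subseteq L$ be the subfields of $\Q(A[n])$ fixed by $B(n)$ and $U(n)$. Then $L/F$ is abelian with group $T(n)$, and $[F:\Q]=[G(n):B(n)]$. The root discriminant of $F$ is at most that of $\Q(A[n])$, so (\ref{hensel}) gives $\log M(L/F)\ll_A\log x$.

Let $p\in\cS$ have Frobenius element $M=(M_1,\ldots,M_g)\in G(n)$. The primes of $F$ of norm $p$ correspond to the cosets $\beta B(n)$ fixed by $M$, that is, to the fixed points of $M$ on $\PP^1(\Z/n\Z)^g$. The Frobenius element in $T(n)$ of such a prime is the diagonal part of $\beta^{-1}M\beta$, which lies in $\cR_p(n)\subseteq\cC$. If $\ell^e$ exactly divides $n$, then $M_i$ has two distinct eigenvalues in $\F_\ell$. By Hensel's lemma it is diagonalizable modulo $\ell^e$, so it fixes two points of $\PP^1(\Z/\ell^e\Z)$. Hence $M$ has at least $2^{g\omega(n)}$ fixed points, and $2^{g\omega(n)}|\cS|\leq\pi_{\cC}(x,L/F)$. Now apply Proposition \ref{abelian}.
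\end{proof}

\subsection{Exceptional and regular primes}

Let $p\nmid N_A$ have type $j$ and scale $\nu$. We call $p$ \emph{exceptional} if
$$
\Delta_j\bigl(d_1(p)/\nu^2,\ldots,d_g(p)/\nu^2\bigr)=0,
$$
and \emph{regular} otherwise. Exceptional primes satisfy a second equation, and this makes them negligible.

\begin{lemma}\label{exceptional}
Uniformly in $\tau\in\Z$, the number of exceptional primes $p\leq x$ with $\tau_p=\tau$ is
$$
\ll_A x^{1-\frac{2}{3g+3}}(\log x)^2.
$$
\end{lemma}

\begin{proof}
Let $\cS$ be the set of these primes, and let $j,\nu$ be the type and scale of $\tau$. We may assume that $\cS\neq\emptyset$ and that $x$ is large in terms of $A$. Hasse's bound gives $|\nu|\leq2g\sqrt x$. Apply Lemma \ref{many} with
$$
k=\Q,\quad L_p=K_p,\quad h=2^g,\quad R_p=2p\nu\prod_id_i(p),\quad \eta=\tfrac14,\quad r=1,\quad y=x^{\frac1{3g+3}}.
$$
We obtain a prime $\ell\asymp y$ and a subset $\cS'\subseteq\cS$ with $|\cS'|\gg|\cS|$, such that $\ell\nmid R_p$ and $\ell$ splits completely in $K_p$ for all $p\in\cS'$. For these $p$, the set $\cR_p(\ell)$ is contained in
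$$
\cC:=\{\nu c:\ c\in V_j(\F_\ell),\ \Delta_j(\gamma(c)_1^2,\ldots,\gamma(c)_g^2)=0\}.
$$
The conditions on $c$ define a scheme over $\Z$ that depends only on $g$ and $j$. By Lemma \ref{degree}, its generic fiber has dimension at most $g-1$. So $|\cC|\ll\ell^{g-1}$, and Lemma \ref{cosets} with $H$ trivial gives $\|\one_{\cC}\|\ll\ell^{(g-1)/2}$. By Proposition \ref{borel} and (\ref{index}),
$$
|\cS|\ll_A\frac{x}{y^2}+y^{\frac{3g-1}2}x^{\frac12}(\log x)^2\ll x^{1-\frac2{3g+3}}(\log x)^2.\qedhere
$$
\end{proof}

To each regular prime we attach a field whose split primes are the auxiliary primes we want.

\begin{lemma}\label{regular}
Let $p$ be a regular prime of type $j$ and scale $\nu$. There are a Galois extension $L_p/\Q$ and a nonzero multiple $R_p$ of $2p\nu$ with the following properties.
\begin{enumerate}
\item[(i)] $L_p$ is unramified outside $R_p$, and $\log|R_p|\ll\log p$.
\item[(ii)] $k_j\subseteq L_p$ and $[L_p:k_j]\leq2^g/(\delta_jD_j)$.
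\item[(iii)] If $\ell\nmid R_p$ splits completely in $L_p$, then every $d_i(p)$ is a nonzero square modulo $\ell$, and $\cR_p(\ell^2)\subseteq\cC(\ell,\tau_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d_i=d_i(p)$ and consider
$$
c_p:=\left(\frac{a_p(E_i)+\sqrt{d_i}}{2\nu},\ \frac{a_p(E_i)-\sqrt{d_i}}{2\nu}\right)_{1\leq i\leq g}\in V_j(K_p),\qquad
\xi_p:=\gamma(c_p)=\left(\frac{\sqrt{d_i}}{\nu}\right)_{1\leq i\leq g}.
$$
Let $R_p$ be the product of the two nonzero integers
$$
2p\nu\prod_id_i\qquad\text{and}\qquad\nu^{2\deg\Delta_j}\Delta_j(d_1/\nu^2,\ldots,d_g/\nu^2).
$$
Then $\xi_p$ is a point of $\Omega_j$ over $\mathcal O_{K_p}[1/R_p]$. Hence the fiber of $V_j$ above $\xi_p$ is finite \'etale of degree $D_j$ over this ring. Let $L_p$ be the extension of $K_p$ generated by the coordinates of its $D_j$ points over $\overline\Q$. In the coordinates of (\ref{curve}), these points are the solutions of
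$$
s_i^2=d_i/\nu^2+w\quad(1\leq i\leq g),\qquad s_1+\cdots+s_g=j,\qquad w\neq0.
$$
This system has rational coefficients, so $L_p/\Q$ is Galois.

(i) Both $K_p/\Q$ and $L_p/K_p$ are unramified outside $R_p$. The bound for $R_p$ follows from Hasse's bound.

(ii) By (b), $Y_j(L_p)\neq\emptyset$, so $k_j\subseteq L_p$ by (\ref{constants}). By (a), $\Gal(L_p/K_p)$ embeds in $\Gamma_j$, and it fixes the point $c_p$ of the fiber. A point stabilizer has index $D_j$ in the transitive group $\Gamma_j$. Thus $[L_p:\Q]\leq2^g|\Gamma_j|/D_j$, and we divide by $[k_j:\Q]$.

(iii) The first claim holds because $K_p\subseteq L_p$. Reduce modulo a prime of $L_p$ above $\ell$, whose residue field is $\F_\ell$. The fiber is finite \'etale and split over $L_p$, so exactly $D_j$ points of $V_j(\F_\ell)$ lie above the reduction $\bar\xi_p$. Also $\bar\xi_p\neq0$. Thus $\bar\xi_p\in\cF_j(\ell)$. If $c\in\cR_p(\ell^2)$, then $\tr c=\tau_p$, and $\nu^{-1}\gamma(\bar c)$ agrees with $\bar\xi_p$ up to the signs of its coordinates. Hence $c\in\cC(\ell,\tau_p)$.
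\end{proof}

\subsection{The reduction step}\label{reduction}

Let $j\in\{0,1\}$, $\kappa\in\{3g+1,3g+2\}$, $0<\alpha\leq1$ and $0<\eta<\frac12$. For the rest of Section 6, $x$ is sufficiently large in terms of $A$ and $\eta$, and the constant in each term $O(\eta\Lambda)$ depends only on $g$. Such a term in an exponent absorbs constant factors depending on $A$, as well as bounded powers of $\log x$. Set
$$
y:=(\log x)^{2+\eta},\qquad Q:=x^{\frac1\kappa}e^{\alpha\Lambda},\qquad r:=\left\lfloor\frac{\log Q}{2\log y}\right\rfloor.
$$
Then $Q/y^2<y^{2r}\leq Q$ and $r=\frac{\Lambda}{4\kappa}+O(\eta\Lambda)$, with $1\leq r\leq\Lambda$. Consequently,
\begin{equation}\label{balance}
Q^{\frac\kappa2}D_j^{-\frac r2}=x^{\frac12}\exp\left(\frac\kappa2\left(\alpha-\frac{\log D_j}{4\kappa^2}\right)\Lambda+O(\eta\Lambda)\right).
\end{equation}

Let $\cS$ be a non-empty set of regular primes $p\leq x$ of type $j$. Apply Lemma \ref{many} with the fields and integers of Lemma \ref{regular}, with $k=k_j$ and $h=2^g/(\delta_jD_j)$. We obtain a product $m$ of $r$ distinct primes of $(y,(1+\eta)y]$ and a non-empty subset $\cS'\subseteq\cS$ such that
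$$
\bigl((1-\eta)\delta_jD_j\bigr)^r|\cS|\leq2^{gr}|\cS'|.
$$
For each $p\in\cS'$, the integer $m$ is coprime to $p$ and to the scale of $p$, every $d_i(p)$ is a nonzero square modulo every $\ell\mid m$, and $\cR_p(m^2)\subseteq\cC(m,\tau_p)$. Moreover, $\gcd(m,m_A)=1$, $m^2\leq x$, and
\begin{equation}\label{size}
m^2=Q\,e^{O(\eta\Lambda)},\qquad\prod_{\ell\mid m}\bigl(1+O(\ell^{-\frac12})\bigr)=e^{O(\eta\Lambda)}.
\end{equation}
Apply Proposition \ref{borel} to $\cS'$ with $n=m^2$, so that $\omega(n)=r$. Using (\ref{index}), we conclude that
\begin{equation}\label{master}
|\cS|\leq\frac{e^{O(\eta\Lambda)}}{(\delta_jD_j)^r}\left(\frac{|\cC|}{|T(m^2)|}\,x+\|\one_{\cC}\|\,Q^gx^{\frac12}\right)
\end{equation}
for any $\cC\subseteq T(m^2)$ that contains $\cC(m,\tau_p)$ for all $p\in\cS'$.

\subsection{Proof of Theorem \ref{thm1}}

Let $\tau=-t$ have type $j$, and take
$$
\kappa:=3g+1+j,\qquad\alpha:=\frac{\log D_j}{4\kappa^2}.
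$$
Let $\cS$ be the set of regular primes $p\leq x$ with $\tau_p=\tau$. If it is non-empty, apply (\ref{master}) with $\cC=\cC(m,\tau)$. By parts (i) and (ii) of Lemma \ref{local} and by (\ref{size}),
$$
\frac{|\cC|}{|T(m^2)|}\leq\frac{(\delta_jD_j)^r}{Q}\,e^{O(\eta\Lambda)},\qquad
\|\one_{\cC}\|\leq\bigl(\delta_j\sqrt{D_j}\bigr)^rQ^{\frac{g-1+j}2}e^{O(\eta\Lambda)}.
$$
The powers of $\delta_j$ cancel in (\ref{master}). Since $g+\frac{g-1+j}2=\frac\kappa2-1$, we are left with
$$
|\cS|\leq\frac{e^{O(\eta\Lambda)}}{Q}\left(x+Q^{\frac\kappa2}D_j^{-\frac r2}x^{\frac12}\right).
$$
By (\ref{balance}) and the choice of $\alpha$, this gives
$$
|\cS|\leq\frac xQ\,e^{O(\eta\Lambda)}=x^{1-\frac1\kappa}\exp\bigl(-\alpha\Lambda+O(\eta\Lambda)\bigr).
$$
As $\frac2{3g+3}>\frac1\kappa$, Lemma \ref{exceptional} shows that the exceptional primes obey the same bound. None of the constants or thresholds depends on $t$. Choosing $\eta$ small in terms of $g$ and $\varepsilon$ proves the theorem for large $x$, and for bounded $x$ it is trivial. \qed

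\subsection{Proof of Theorem \ref{thm2}}

Take $j=1$ and $\kappa:=3g+1$. Fix $\alpha$ with $c<\alpha<\frac{\log D_1}{4\kappa^2}$, and put $z:=x^{1/\kappa}e^{c\Lambda}$. Since $z$ increases with $x$ for $x\geq16$, it is enough to show that $|\tau_p|\leq z$ for only $o(\pi(x))$ primes $p\leq x$.

The primes with $\tau_p=0$ are covered by Theorem \ref{thm1}. By Lemma \ref{exceptional}, the number of exceptional primes with $|\tau_p|\leq z$ is
$$
\ll_A z\,x^{1-\frac2{3g+3}}(\log x)^2=o(\pi(x)).
$$
Let $\cS$ be the set of regular primes $p\leq x$ with $0<|\tau_p|\leq z$. If it is non-empty, apply (\ref{master}) with $\cC=\cC(m,\leq z)$. By parts (i) and (iii) of Lemma \ref{local} and by (\ref{size}),
$$
\frac{|\cC|}{|T(m^2)|}\leq\frac{z(\delta_1D_1)^r}{Q}\,e^{O(\eta\Lambda)},\qquad
\|\one_{\cC}\|\leq\bigl(\delta_1\sqrt{D_1}\bigr)^rQ^{\frac{g+1}2}e^{O(\eta\Lambda)}.
$$
Here $g+\frac{g+1}2=\frac\kappa2$, so (\ref{balance}) gives
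$$
|\cS|\leq x\,e^{O(\eta\Lambda)}\left(\exp\bigl(-(\alpha-c)\Lambda\bigr)+\exp\left(-\frac\kappa2\left(\frac{\log D_1}{4\kappa^2}-\alpha\right)\Lambda\right)\right).
$$
For $\eta$ small enough, this is $o(x/\log x)$. \qed

\section{Final remarks}

The natural next goal is to lower the power of $x$ in (\ref{CW}), and we have not achieved it. Our argument gains a bounded factor for each prime dividing the modulus, and a modulus that is at most $x$ has $O(\log x/\log\log x)$ prime factors. So the argument cannot save a power of $x$, whatever its parameters.

The factor $4$ in the denominators of our constants is the product of two factors $2$. One arises because each auxiliary prime enters the modulus squared. The other arises because Lemma \ref{many} needs primes larger than $(\log x)^2$.

The restriction $g\geq3$ is geometric. For $g=1$ and $g=2$, formula (\ref{def-D}) gives $D_1=1$. A general tangent space of $V_1$ is then parallel to no other, and there is nothing to gain. For $g\leq2$, the hypersurface $V_0$ is a union of cosets of subtori. That case is of a different nature and we have not treated it.

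\end{document}
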